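# Exact Ioffe–Larkin Law for the Berezinskii–Kosterlitz–Thouless Transition in a Spin-Charge Separated Superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract**

The two-component Abelian-Higgs model on the square lattice is studied in its Villain form, without assuming that vortices are dilute. Let $\kappa_b$ and $\kappa_f$ be the fully renormalized dimensionless stiffnesses of the isolated holon and spinon systems. We prove that the physical stiffness never exceeds $(\kappa_b^{-1}+\kappa_f^{-1})^{-1}$, and that it converges to this value at weak gauge coupling whenever the value exceeds $2/\pi$. The critical temperature therefore converges to the temperature $T_*$ at which $\kappa_b^{-1}+\kappa_f^{-1}=\pi/2$, and the jump in the stiffness converges to $2/\pi$. The temperature $T_*$ lies strictly below both the mean-field result and the estimate based on bare stiffnesses. Arbitrarily weak gauge fluctuations thus lower the critical temperature by a finite amount.

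## I. Introduction

In gauge theories of doped Mott insulators, the electron splits into a holon and a spinon whose responses add in series.$^{1,2}$ If the statistical gauge field is frozen, superconductivity survives up to the smaller of their two transition temperatures, $T_b$ and $T_f$. Rodriguez$^3$ restored the gauge fluctuations in a two-component Abelian-Higgs (AH$^2$) model with bare stiffnesses $J_b$ and $J_f$. His continuum and dilute-vortex approximations give a Berezinskii–Kosterlitz–Thouless (BKT) transition at

$$T_c\cong\tfrac{\pi}{2}\bar J,\qquad \bar J=(J_b^{-1}+J_f^{-1})^{-1},\tag{1}$$

with the Nelson–Kosterlitz jump.$^4$ Babaev$^5$ later described the analogous transition in two-gap superconductors in terms of fractional vortices.

The rigorous BKT theory has concentrated on a single species. It covers the existence of the low-temperature phase,$^6$ the flow at small vortex activity,$^7$ low-temperature asymptotics,$^8$ and the delocalization of the dual heights.$^9$ A recent OpenAI preprint$^{10}$ treats the single-layer discrete Gaussian model throughout its rough phase and identifies its critical stiffness. These results do not locate the transition of the AH$^2$ model. The gauge coupling is a relevant perturbation however small it is, and there is no small vortex activity at the transition.

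Here we locate the transition exactly in the limit of weak gauge coupling. We show that (*i*) the Ioffe–Larkin rule with *renormalized* stiffnesses is an upper bound at every coupling, and that (*ii*) it becomes an equality at weak coupling, all the way to the Nelson–Kosterlitz threshold. The formula is the natural guess from refs. 1 and 4. Our contribution is its proof, whose main part is a finite-size criterion for superfluidity with the sharp constant $2/\pi$.

Section II states the theorem and section III proves the upper bounds. Sections IV and V establish the criterion, which section VI verifies at weak coupling. Two auxiliary lemmas are proved in the appendices.

## II. Two-component Abelian-Higgs Model

*A. Definitions and Result.* We use the height representation, Eq. (13) of ref. 3, with $h_b=n_b$ and $h_f=-n_f$. Integer heights on a free $L\times L$ square, taken modulo a common shift, have weight $e^{-Q/2}$, where

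$$Q=\sum_{\alpha=b,f}\beta_\alpha^{-1}\sum_e(\nabla_eh_\alpha)^2+m^2\sum_r\big(h_b(r)-h_f(r)\big)^2 .\tag{2}$$

Here $\beta_\alpha=J_\alpha/T$ and $m^2=(qg)^2=\gamma T$, so $\gamma=q^2/\chi_d$ measures the gauge coupling. Set

$$K=\lim_{L\to\infty}K_L,\qquad K_L=L^{-2}\,{\rm Var}\sum_{e\ \rm horizontal}\nabla_eh_b .\tag{3}$$

A uniform external vector potential couples to this sum, so $TK$ is the helicity modulus.

Let $\kappa(\beta)$ be the same limit for one isolated layer. We use the following facts from Theorem 1.1 of ref. 10 and the paragraph after it, where the free-square coefficient is $4\pi^2\kappa$. There is a $\beta_c\in(0,\infty)$ such that $\kappa=0$ below $\beta_c$ and $\kappa(\beta_c)=2/\pi$. Above $\beta_c$, $\kappa$ is differentiable and tends to infinity with $\beta$. Put $T_\alpha=J_\alpha/\beta_c$ and

$$K_{\rm IL}(T)=\big[\kappa(J_b/T)^{-1}+\kappa(J_f/T)^{-1}\big]^{-1}.\tag{4}$$

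**Theorem.** *Fix $J_b,J_f>0$. The equation $K_{\rm IL}(T_*)=2/\pi$ has a unique solution, and*
$$T_*<\min\{T_b,\;T_f,\;\tfrac\pi2\bar J\}.$$

*(i) For every $\gamma>0$ there is a $T_c(\gamma)\in(0,T_*]$ such that $2/\pi\le K\le K_{\rm IL}$ for $T\le T_c$, and $K=0$ for $T>T_c$.*

*(ii) For every $T<T_*$, $K\to K_{\rm IL}$ as $\gamma\to0$.*

*(iii) As $\gamma\downarrow0$, $T_c(\gamma)\uparrow T_*$ and $K(T_c)\to2/\pi$.*

*B. Inequalities.* For a centered Gaussian weight on a lattice and a linear observable $f$, write
$${\cal L}(f)=\ln\langle e^f\rangle,\qquad \Phi(f)=\langle e^{if}\rangle,\qquad \delta(f)={\cal L}(f)-\tfrac12{\rm Var}f.$$
The inequalities of Regev and Stephens-Davidowitz,$^{11}$ together with Poisson summation, give:

- **(G1)** Increasing $Q$, or imposing homogeneous linear constraints, decreases ${\cal L}(f)$ and ${\rm Var}f$ and increases $\Phi(f)$.
- **(G2)** The function $\delta$ is convex and nonnegative, $\Phi(f)\ge e^{-{\rm Var}f/2}$, and ${\rm Cov}(f^2,f'^2)\ge2\,{\rm Cov}(f,f')^2$.
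- **(G3)** ${\cal L}(f)\le\sup[f(h)-Q(h)/2]$, where the supremum is over real $h$.

These extend to real coordinates by refining the lattice. All couplings in (2) are ferromagnetic, so the Griffiths and FKG inequalities also apply.$^{12}$

To *cut* a region is to let its pieces shift separately and to make the gradients on the seams independent integers. Cutting removes linear constraints, so (G1) applies to it.

## III. Limits on the Stiffness

*A. Free Squares.* For a vector field $F\in L^2$ on a rectangle with mesh $1/L$, let $I_L(F)=L^{-1}\sum_eF_e\nabla_eh_b$. Any discretization converging in $L^2$ may be used, by (G3).

Cut the rectangle into $l\times l$ squares. Then $I_L(F)$ becomes a sum of small independent sub-Gaussian terms, so

$$\limsup_L{\cal L}(I_L(F))\le\tfrac12(K_l+v/l)\|F\|^2 .\tag{5}$$

Here $v$ is the variance of one independent seam gradient, and $v<\beta_b$ by Poisson summation. Taking $F$ constant shows that the limit (3) exists and equals $\inf_l(K_l+v/l)$. Hence $K$ is upper semicontinuous. By (G1) it is nonincreasing in $T$ and $\gamma$. The same reasoning applies to one layer, where $l=1$ gives $\kappa(\beta)<\beta$.

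Let $\bar h$ be the mean of $h_b$ on the right column of a square, and let $\Pi$ be the projection onto gradient fields. Appendix A proves the following.

**Lemma 1.** *We have ${\cal L}(I_L(F))\to\frac12K\|\Pi F\|^2$. If $K>0$, then $\Phi(2\pi n\bar h+I_L(F))\to0$ for every integer $n\neq0$. The same holds for one layer, with $\kappa$ in place of $K$.*

This lemma and part C below adapt the folding and soft-joining arguments of ref. 10 to two layers.

*B. Composition Inequality.* The sum of $\nabla_e(h_b-h_f)$ over horizontal edges reduces to $2L$ boundary terms, so its variance is at most $2L/m^2$. We may therefore replace $h_b$ in (3) by $th_b+(1-t)h_f$. Lowering $m$ to zero gives $K\le t^2\kappa(\beta_b)+(1-t)^2\kappa(\beta_f)$. Optimizing over $t$ yields

$$K\le K_{\rm IL}.\tag{6}$$

*C. Minimum Jump.* Suppose that $0<K<2/\pi$. Let $y_L=\Phi(2\pi\bar h)\in(0,1]$ on the square of side $L$, and cut a square of side $ML$ into $M^2$ such squares.

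For each square $x$ in the central quarter, choose a unit lattice flow $F_x$ from its right column to the right column of the large square, using no edge inside $x$. We take it to converge in $L^2$ as $L\to\infty$. A flow that is radial except near its two ends has energy at most $(2\pi)^{-1}\ln M+C$. Before cutting, each observable $t_x=2\pi(\bar h_x+I_L(F_x))$ equals $2\pi\bar h$ of the large square.

Adjoin to the cut model an angle $\tau$ and integers $n_x$, and add $\sum_x(t_x-\tau-2\pi n_x)^2$ to $Q$. Constraining these terms to vanish and undoing the cut recovers the large square. So (G1) and Poisson summation give

$$y_{ML}\ge\langle e^{i\tau}\rangle=\frac{\sum_{\Sigma k_x=1}e^{-|k|^2/2}\,\Phi_{\rm cut}(\sum k_xt_x)}{\sum_{\Sigma k_x=0}e^{-|k|^2/2}\,\Phi_{\rm cut}(\sum k_xt_x)},\tag{7}$$

where $k$ runs over integer vectors. All terms are positive. By Lemma 1 the denominator tends to one as $L\to\infty$. By (G2) and (5), $\Phi_{\rm cut}(t_x)\ge c\,y_LM^{-\pi K}$ for large $L$.

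Thus $y_{ML}\ge c\,M^{2-\pi K}y_L\ge2y_L$ for a suitable $M$ and all large $L$. This contradicts $y_L\le1$, and therefore

$$K=0\quad\text{or}\quad K\ge2/\pi.\tag{8}$$

*D. The Temperature $T_*$.* For one layer, the last inequality in (G2) and Cauchy–Schwarz give $d\kappa_L/dT\le-\kappa_L^2/J$. So $K_{\rm IL}$ is strictly decreasing on $(0,\min T_\alpha]$. It is continuous there, by the quoted facts and upper semicontinuity. It diverges at zero and is less than $2/\pi$ at the right endpoint. Hence $T_*$ exists, is unique, and lies below $\min T_\alpha$. Since $\kappa(\beta)<\beta$, it also lies below $\pi\bar J/2$.

Imposing $h_b=h_f$ gives $K\ge\kappa(\bar J/T)$, so $K>0$ at low temperature. Part (*i*) now follows from (6), (8), monotonicity and upper semicontinuity. Part (*iii*) follows from (*i*), (*ii*) and the continuity of $K_{\rm IL}$. It remains to prove (*ii*).

## IV. Block Correlations

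From now on $\lambda$ is a large parameter, and $C,c>0$ depend only on $\beta_b$ and $\beta_f$. Rounding to integers where needed, set
$$\eta=e^{-\lambda},\quad \ell=\lambda^2,\quad N=\lambda^5,\quad A=\lambda^6,\quad R=\lambda^{200}.$$

*A. Block Network.* Choose powers of two $b_1=b_2<b_3<\dots<b_j$, with $j\ge2$ and $b_j/b_{j-1}\le e^\lambda$. The sites of both layers form level 0. Each dyadic square of side $b_i$ carries one real variable of level $i$. This variable is joined to the level $i-1$ variables in its square by edges of equal conductance, with total conductance $a_i\ge1/\lambda$. An edge $uv$ of conductance $c_{uv}$ adds $c_{uv}(h_u-h_v)^2$ to $Q$.

The top squares are called *blocks*, and distances between blocks are taken in the supremum norm. The top variables, called *terminals*, are held at values $\xi_x$. Write $a=a_j\in[1/\lambda,2/\lambda]$, and let $h_x$ be the mean of the level $j-1$ variables in block $x$.

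The state $\langle\cdot\rangle_\xi$ is the centered state tilted by $\exp(a\sum\xi_xh_x)$. We abbreviate $\delta(\xi)=\delta(a\sum\xi_xh_x)$. The response $\langle h_x\rangle_\xi$ increases with $\xi$ by FKG, and $\langle h_x\rangle_{\xi+1}=\langle h_x\rangle_\xi+1$.

Let ${\cal E}(D)$ be the part of $Q$ from edges within $D$ that do not end at terminals. Appendix B proves the following deterministic estimates.

**Lemma 2.** *(a) A non-terminal variable of positive level differs from the mean of either layer on its square $D$ by at most $C\sqrt{\lambda{\cal E}(D)}$.*

*(b) If $v$ is a level $j-1$ vertex in $x$, then $(h_v-h_x)^2\le C\lambda{\cal E}(x)$. For adjacent blocks, $(h_x-h_y)^2\le C\lambda{\cal E}(x\cup y)$.*

*(c) Let $x^+$ be the $3\times3$ array of blocks around $x$. If $h$ vanishes on a connected set of non-terminal vertices that meets $x$ and leaves $x^+$, then $h_x^2\le C\lambda{\cal E}(x^+)$.*

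By (b) and (G3), any fixed moment of a level $j-1$ variable in the centered state is at most $\lambda^C$.

Our finite-size criterion is the following condition.

**H($\lambda$).** *There is a torus or free square $\Lambda_0$ of side $10R$ blocks with this property. For each $a\in[1/\lambda,2/\lambda]$, some square-symmetric probability kernel $p$ of range $\ell$ satisfies*
$$|\langle h_x\rangle_\xi-(p\xi)_x|\le\eta\qquad\text{for all }x\text{ and all }\|\xi\|_\infty\le2N.$$

Here $p\xi$ is a convolution, with $\xi$ extended by reflection if the boundary is free. The *compliance* is $s=\frac a2\sum_xp(x)x_1^2$, evaluated at $a=1/\lambda$. It plays the role of $1/K$.

Taylor expansion, with $\xi$ equal to $\sqrt\eta$ on one block and zero elsewhere, gives

$$|a\,{\rm Cov}_0(h_x,h_y)-p(x,y)|\le\lambda^C\sqrt\eta .\tag{9}$$

The rest of this section proves that the response is local to a precision far better than $\eta$.

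**Lemma 3.** *Assume H($\lambda$) and take $a=1/\lambda$. Let $R\le r\le\lambda^{1300}$. On every torus of side at least $10r$:*

*(a) $|\langle h_x\rangle_\xi-(p\xi)_x|\le2\eta$ whenever $\|\xi\|_\infty\le N$.*

*(b) $0\le{\rm Cov}_\xi(h_x,h_y)\le\lambda^C\exp[\frac12\delta(2\xi)-\frac18r^{1/3}]$ for every $\xi$, whenever $|x-y|\ge r$.*

*B. Sign Clusters.* In the centered state, open an edge $uv$ with probability $1-e^{-2c_{uv}h_uh_v}$ if $h_uh_v>0$, and close it otherwise.$^{13}$ Given $|h|$ and the open edges, the clusters ${\cal C}$ have independent symmetric signs. Let $w_x({\cal C})$ be the value of $h_x$ in the configuration $|h|1_{\cal C}$. Then ${\rm Cov}_0(h_x,h_y)=E\sum_{\cal C}w_xw_y$. We shall bound

$$\tau_x(r)=E\sum_{{\cal C}\text{ reaching distance }r\text{ from }x}w_x({\cal C})^2 .$$

Let $w_{\rm long}$ be the sum of $w_x$ over these clusters, and $w_{\rm all}$ the sum over all clusters.

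Give each cluster an exponential clock of rate $w_x({\cal C})$. We use three choices of a random set $S$:

1. the union of the clusters that ring before time one;
2. the first cluster to ring, if it does so before time one;
3. the union of the clusters that meet the complement of a ball $D$.

Condition on $S$, on $h|_S$, and in the second case on the ringing time. A closed edge has weight $e^{-c_{uv}(|h_u|+|h_v|)^2/2}$. The remaining field therefore has the law pinned to zero on $S$, multiplied by factors $e^{-t_v|h_v|}$ with $t_v\geq0$. These factors occur only next to $S$ and in block $x$.

Each factor is a mixture of centered Gaussians. So the conditional law is a mixture of centered Gaussian laws. In the order of (G1), these lie between pinning $S$ and pinning $S$ together with its neighbors and block $x$.

Write $f^S$ for the contribution of $S$ to a linear observable $f$. Let a superscript $D$ denote pinning outside $D$. The third choice of $S$ gives

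$$0\le{\rm Var}f-{\rm Var}^Df\le E(f^S)^2,\qquad 1\le\langle e^f\rangle/\langle e^f\rangle^D\le E\cosh f^S.\tag{10}$$

*C. A First Estimate.* Work in $\Lambda_0$, with $x$ near the center and any allowed $a$. Let $f$ be the sum of $h_y$ over the $n_0$ blocks with $|y-x|>\ell$. By (9),
$${\rm Var}f\ge(n_0-C\ell^2)/a,\qquad{\rm Cov}(h_x,f)\le\lambda^C\sqrt\eta .$$

Take the first choice of $S$. The conditional variance of $f$ never exceeds ${\rm Var}f$. If $S$ reaches distance $A$, it is at most $(n_0-cA)/a$, by (G3) and Lemma 2(c). Since $A\gg\ell^2$, decomposing the variance gives

$$P(S\text{ reaches distance }A)\le E(f^S)^2\le E\sum_{\cal C}w_xw_f^2\le\lambda^C\eta^{1/4}.$$

Here $w_f=\sum_{|y-x|>\ell}w_y$, and the last step applies Cauchy–Schwarz with $E\sum w_xw_f={\rm Cov}(h_x,f)$. The left side equals $E(1-e^{-w_{\rm long}})$. A second use of Cauchy–Schwarz gives $\tau_x(A)\le\lambda^C\eta^{1/8}$.

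By (10), the estimate (9) then holds for $|x-y|\le\ell$, with error $\eta^{1/10}$, in the ball of radius $2A$ about $x$ with pinned exterior. By Griffiths' inequalities, covariances are nonnegative and decrease under pinning. Hence in *any* volume, with *any* pinned set,

$$a\,{\rm Cov}(h_x,h_y)\ge p(x-y)-\eta^{1/10},\tag{11}$$

provided that no pin or boundary lies within distance $3A$ of $x$.

*D. Long Clusters.* Now take $a=1/\lambda$. Work on a torus as in Lemma 3, or near the center of $\Lambda_0$ with $r=R$. Let $B$ be the ball of radius $r$ about $x$, and take the second choice of $S$. Let $n$ be the number of blocks of $B$ that $S$ meets, and write $w_y=w_y(S)$. Call $S$ *long* if it reaches distance $r$, in which case $n\ge r$.

We first show that a long cluster is unlikely to carry much weight. Let $f=\theta a\sum_Bh_y$, so that ${\cal L}(f)\le\theta^2a|B|/2$ by (G3). Given a long $S$, all but $CA^2n$ blocks of $B$ are farther than $4A$ from both $S$ and the exterior of $B$. By (G2) and (11), the remaining field has ${\cal L}(f)\ge\theta^2a(|B|-CA^2n)/2$. Therefore

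$$E\Big[1_{\rm long}\cosh\Big(\theta a\sum_Bw_y\Big)e^{-C\theta^2A^2n}\Big]\le1.\tag{12}$$

We next show that it is also unlikely to carry little weight. Let $\Omega=\exp(-\frac a2\sum_Bh_y^2)$. Let $\Sigma_t$ be the covariance of $(h_y)_{y\in B}$ after adding $t\sum_Bh_y^2$ to $Q$, and let $\Sigma_t^{\rm pin}$ be the same with $S$ pinned. Then

$$\ln\frac{\langle\Omega\rangle^{\rm pin}}{\langle\Omega\rangle}=\frac12\int_0^a{\rm Tr}(\Sigma_t-\Sigma_t^{\rm pin})\,dt,\qquad \Sigma_t\ge\Sigma_t^{\rm pin}.$$

Let $\psi$ equal one within distance $A$ of a block met by $S$, and fall linearly to zero at distance $2A$. For long $S$, at least $c\max\{r/A,\,(n-CAr)/A^2\}\ge cn/A^2$ such functions have disjoint supports in $B$.

The added term is dominated by raising $a$ to $a+t\le2/\lambda$. So (11) gives the first of the following bounds, and (G3) with Lemma 2(c) gives the second:
$$(\psi,\Sigma_t\psi)\ge\frac{|\psi|^2-C\ell^2}{a+t},\qquad(\psi,\Sigma_t^{\rm pin}\psi)\le\frac{|\psi|^2-cA}{a+t}.$$
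Since $|\psi|^2\le CA^2$, each $\psi$ contributes at least $c/A$ to the integral.

The function $\Omega$ is a Gaussian average of characters, so further stiffening increases its mean. Restoring the field on $S$ costs at most a factor $\exp(-\frac a2\sum w_y^2)$, by the symmetry of the remaining field. Thus

$$E\Big[1_{\rm long}\exp\Big(c_1n/A^3-\tfrac a2\sum_Bw_y^2\Big)\Big]\le1\tag{13}$$

for some $c_1>0$.

Put $u=r^{1/4}\lambda^{-12}$ and split the long event into three cases.

- If $a\sum w_y^2\le c_1n/A^3$, then (13) bounds the probability by $e^{-cr/A^3}$.
- The probability that some $w_y$ exceeds $u$ is at most $2\sum_BP(|h_y|>u)\le4|B|e^{-au^2/2}$.
- Otherwise $a\sum w_y\ge c_1n/(A^3u)$. Then (12) with $\theta=c/(A^5u)$ bounds the probability by $2e^{-cr/(A^8u^2)}$.

Since $r\ge\lambda^{200}$, the total is at most $e^{-cr^{3/8}}$. On the other hand, $P({\rm long})\ge E[w_{\rm long}/(1+w_{\rm all})]$. Cauchy–Schwarz now yields

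$$\tau_x(r)\le e^{-r^{1/3}}.\tag{14}$$

*E. Proof of Lemma 3.* Let $\xi$ be supported within distance $\ell$ of $x$, with $\|\xi\|_\infty\le2N$. Let $f=a\sum\xi_yh_y+th_x$ with $|t|\le1$. Then ${\cal L}(2f)\le\lambda^{14}$.

Apply (10) and (14) with $D$ of radius $2R$. They show that $\langle e^f\rangle$ on the torus and at the center of $\Lambda_0$ agree to within $e^{-\lambda^{60}}$. Both are at least one, and their second $t$-derivatives are at most $e^{\lambda^{15}}$. Hence the two responses at $x$ agree to within $\eta$.

For arbitrary $\|\xi\|_\infty\le N$, let $\xi'$ be $\xi-N$ restricted to distance $\ell$ from $x$. Then
$$\langle h_x\rangle_\xi=N+\langle h_x\rangle_{\xi-N}\le N+\langle h_x\rangle_{\xi'}\le(p\xi)_x+2\eta .$$
Changing signs gives the lower bound and proves (a).

For (b) we use the parity decomposition of ref. 11. Take two independent centered copies $h$ and $h'$. Given the parities of $h+h'$ at the integer vertices, the fields $h+h'$ and $d=h-h'$ are independent and identically distributed. By Griffiths' inequality, $V=E[d_xd_y\mid{\rm parities}]\ge0$.

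Tilting both copies by $e^f$, with $f=a\sum\xi_zh_z$, leaves the conditional law of $d$ unchanged. It multiplies the law of the parities by a density $\rho$ with
$$E\rho^2=\langle e^{2f}\rangle/\langle e^f\rangle^4\le e^{\delta(2\xi)}.$$
Consequently
$${\rm Cov}_\xi(h_x,h_y)=\tfrac12E[\rho V]\le e^{\delta(2\xi)/2}(EV)^{1/4}(EV^3)^{1/4}.$$
Finally, $EV^3\le\lambda^C$ and $EV=2\,{\rm Cov}_0(h_x,h_y)\le2\sqrt{\lambda\tau_x(r)}$. ∎

## V. Renormalization Group

**Proposition.** *Let $0<\sigma\le\frac12$ and $\lambda\ge\lambda_0(\sigma,\beta_b,\beta_f)$. If some block network satisfies H($\lambda$) with $s\le\pi/(2+4\sigma)$, then the original model has*
$$K\ge\big[s+C/(\sigma\lambda)\big]^{-1}.$$

*A. One Step.* Assume H($\lambda$) with $s\le\pi/(2+3\sigma)$. Choose a power of two $M\in[\eta^{-1/100},2\eta^{-1/100})$, and set $\lambda'=\lambda+\sigma\ln M$. Primed parameters refer to $\lambda'$.

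Fix $a=1/\lambda$ and let the old terminals fluctuate, calling their values $Y_x$. Add a new level of terminals with $b_{j+1}=Mb_j$ and conductance $a'\in[1/\lambda',2/\lambda']$. We shall prove H($\lambda'$) with $s'\le s+C/\lambda$.

Work on the torus $\Lambda$ of side $10R'M$ old blocks, so that $|\Lambda|\le\lambda^C\eta^{-1/50}$. Regard the new terminal values $\xi$, with $\|\xi\|_\infty\le2N'$, as a piecewise constant function on $\Lambda$. With $\varepsilon=a'/M^2$, the density of $Y$ is proportional to $\exp[-W(Y)-\frac\varepsilon2|Y-\xi|^2]$, where
$$W(Y)=\tfrac a2|Y|^2-{\cal L}\Big(a\sum Y_xh_x\Big)\ge(c/\lambda)|\nabla Y|^2.\tag{15}$$
The inequality follows from (G3) and Lemma 2(b). Define

$$P=a(1-p)+\varepsilon,\quad G=\varepsilon P^{-1},\quad\varphi=G\xi,\quad U(Y)=\tfrac a2(Y,(1-p)Y)-W(Y).$$

The law of $Y$ is then the Gaussian of mean $\varphi$ and covariance $P^{-1}$, reweighted by $e^U$. Lemma 3(a) extends (9) to $\Lambda$. Hence

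$$\partial U/\partial Y_x=a[\langle h_x\rangle_Y-(pY)_x],\qquad|U(Y)-\delta(Y)|\le\eta^{0.47}|Y|^2.\tag{16}$$

The Hessian of (15) at zero, together with $a(1-\hat p(k))\le s|k|^2$, gives

$$(c/\lambda)|k|^2+\varepsilon/2\le\hat P(k)\le s|k|^2+\varepsilon.\tag{17}$$

The kernel $G$ is a probability kernel, so $\|\varphi\|_\infty\le2N'$. Also $(\varphi,P\varphi)\le\varepsilon|\xi|^2\le\lambda^{410}$. Parseval's identity and (17) give

$$\|\nabla\varphi\|_\infty\le\|\nabla G\|_2\|\xi\|_2\le\lambda^C/M.\tag{18}$$

*B. Small Fields.* Let ${\cal G}=\{t\varphi+\zeta:|t|\le\lambda^2,\ \|\zeta\|_\infty\le N/10\}$, and let $B$ be the ball of radius $r=\lambda^{1300}$ about $x$. Let $\tilde Y$ be $Y$ minus the integer nearest to $Y_x$. Define
$$u_x(Y)=\langle h_x\rangle_{\tilde Y1_B}-(p\tilde Y)_x$$
if $|\tilde Y|\le N$ on $B$, and $u_x=0$ otherwise.

This function depends only on $Y|_B$, and $|u_x|\le2\eta$. Up to null sets it is odd, square-symmetric, and invariant under $Y\to Y+1$. We claim that

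$$\langle h_x\rangle_Y-(pY)_x=u_x(Y)+O(\eta^{10})\qquad(Y\in{\cal G}).\tag{19}$$

By (16) and Lemma 3(a), $\delta\le1$ on fields bounded by $N$. This covers $4\zeta$, and by (18) it covers $2\tilde Y1_B$. Since $W\ge0$, the energy bound on $\varphi$ gives $\delta(4(\tilde Y-\zeta))\le\lambda^{420}$.

By convexity, $\delta(2Z)\le\lambda^{420}$ for every $Z$ on the segment from $\tilde Y1_B$ to $\tilde Y$. As $r^{1/3}\ge\lambda^{433}$, integrating Lemma 3(b) along this segment proves (19).

Integrating (16) from zero now gives $|U|\le\eta^{0.9}$ and $\delta\le1$ throughout ${\cal G}$.

*C. Large Fields.* Equations (15)–(17) imply that $\delta(Z)\le\frac12(1-2\nu)(Z,PZ)$ for all $Z$, with $\nu=c/\lambda$.

Let $d$ be the distance, in the norm defined by $P$, from $Y-\varphi$ to the cube $\|\zeta\|_\infty\le\lambda^3$. Write $Y=\varphi+\zeta_1+\zeta_2$, with $\zeta_1$ in the cube and $(\zeta_2,P\zeta_2)=d^2$. Since $(\varphi+\zeta_1)/\nu\in{\cal G}$, convexity gives
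$$\delta(Y)\le\nu+(1-\nu)\,\delta\big(\zeta_2/(1-\nu)\big)\le1+\tfrac12(1-\nu)d^2 .$$
By (16), it follows that $U(Y)\le2+\frac12(1-\nu/2)d^2$.

Under the Gaussian law each coordinate has variance at most $C\lambda^2$, so $d>0$ has probability at most $e^{-c\lambda^4}$. By Gaussian isoperimetry,$^{14}$ $d>t$ has probability at most $e^{-t^2/2}$. The Gaussian expectation of $(1+d)e^U1_{d>0}$ is therefore at most $e^{-c\lambda^3}$.

Thus large fields are negligible, and on $d=0$ the true density is the Gaussian density times $1+O(\eta^{0.9})$.

Integration by parts gives $P\langle Y\rangle=\varepsilon\xi+\langle\partial U/\partial Y\rangle$. On large fields we use the FKG bound $|\langle h_x\rangle_Y|\le\|Y\|_\infty+1$. We obtain

$$\langle Y\rangle=\varphi+(a/\varepsilon)\,G\big[\bar u+O(\eta^{1.9})\big],\qquad\bar u_x=E\,u_x(\varphi+\zeta),\tag{20}$$

where $\zeta$ is centered Gaussian with covariance $P^{-1}$. Note that $a/\varepsilon\le2M^2$.

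*D. Contraction.* Split $u_x$ into a neutral part $u^0_x(Y)=\int_0^1u_x(Y+t)\,dt$ and a vortex part $u^1_x=u_x-u_x^0$.

For the vortex part, take the radial function about $x$ that equals one up to radius $3r$ and falls logarithmically to zero at radius $M$. Let $\psi$ consist of its block averages. By Jensen's inequality and square symmetry, $(\psi,a(1-p)\psi)$ is at most $s$ times the Dirichlet integral of that function. Hence
$$(\psi,P\psi)\le(2\pi s+o(1))/\ln M.$$

We may write $\zeta=\zeta'+t\psi$, where $t$ is an independent Gaussian of variance $1/(\psi,P\psi)$. Since $\psi=1$ on $B$, the function $u^1_x$ is periodic in $t$ with mean zero. Averaging over $t$ gives

$$|\bar u^1_x|\le C\eta\,e^{-2\pi^2/(\psi,P\psi)}\le C\eta M^{-2-2\sigma}.\tag{21}$$

This is the familiar damping of charged terms,$^{6,7}$ and it is where the threshold $2/\pi$ enters.

The neutral part sees only $(\varphi-\varphi_x)1_B$, whose $P$-norm is at most $\lambda^C/M$ by (18). Expand the shifted Gaussian density in this field. The terms of order zero and two vanish by oddness, which leaves

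$$\bar u^0=\Gamma\varphi+O(\lambda^C\eta M^{-3}).\tag{22}$$

Here $\Gamma$ is a square-symmetric convolution kernel of range $r$, with entries $O(\eta)$ and sum zero. Equations (20)–(22) give

$$\langle Y\rangle={\cal T}\xi+O(\lambda^C\eta M^{-2\sigma}),\qquad{\cal T}=G+(a/\varepsilon)G\Gamma G.\tag{23}$$

As a kernel on $\mathbb Z^2$, ${\cal T}$ has sum one and $\sum{\cal T}(x)x_1^2=2s/\varepsilon+o(1)$. It has a bounded exponential moment at rate $\sqrt\varepsilon/2$, because $a\sum p(x)(\cosh(\sqrt\varepsilon x_1/2)-1)\le\varepsilon/2$.

Average (23) over the new blocks. A displacement $x_1$ becomes a block displacement of mean $x_1/M$ and variance at most $1/4$. The averaged kernel therefore has second moment $2s/a'+O(1)$, and its tail beyond $\ell'$ is $O(e^{-c\lambda^{3/2}})$. By FKG applied to a unit tilt at one block, its negative entries are no larger than the error in (23).

Truncate this kernel, discard its negative entries, and normalize it to obtain $p'$. The total error is at most $\lambda^C\eta M^{-2\sigma}\le e^{-\lambda'}$. This proves H($\lambda'$), with $s'\le s+C/\lambda$.

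*E. Iteration.* Since $\lambda'\ge(1+\sigma/100)\lambda$, all later compliances are at most $s_\infty=s+C/(\sigma\lambda)\le\pi/(2+3\sigma)$. The step can thus be repeated indefinitely.

At a late step take $\xi=0$ and $\psi_x=\cos(2\pi(x_1+\frac12)/M)$. Part C and (17) give
$${\rm Var}\sum\psi_xY_x\ge(1-o(1))\,\frac{M^2|\psi|^2}{4\pi^2s_\infty}.$$

Replace each $Y_x$ by the mean of $h_b$ on block $x$. By Lemma 2(a) and (G3), the difference has variance at most $C\lambda|\psi|^2$, which is negligible.

Now remove all auxiliary variables and cut the torus into the new blocks, on each of which $\psi$ sums to zero. This increases the variance. By Lemma 1, the result is $(K+o(1))M^2|\psi|^2/4\pi^2$. Hence $K\ge1/s_\infty$. ∎

## VI. Weak-Coupling Limit

Fix $T<T_*$, so that $\kappa$ is positive and continuous at $\beta_b$ and $\beta_f$. Choose $\sigma$ with $1/K_{\rm IL}<\pi/(2+4\sigma)$, and fix a large $\lambda$. On a free square $\Lambda_0$, take
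$$j=2,\qquad b_1=b_2=b,\qquad a_1=1/\lambda,\qquad m=\omega/b.$$
Each $h_x$ is then a single real variable. We let $b\to\infty$ first, and $\omega\to\infty$ afterwards.

Divide every block into $n^2$ equal cells. The terms of $Q$ other than the layer gradients split orthogonally into two parts. One depends only on the cell means and the $h_x$. The other is nonnegative and, by Poincaré's inequality, at most $C(1+\omega^2)n^{-2}$ times the gradient terms.

By (G1), ${\cal L}(\sum t_xh_x)$ thus lies between its values in two models that omit the second part. Their layer couplings are $\beta_\alpha$ and $\beta_\alpha/[1+C(1+\omega^2)n^{-2}]$.

In either model, integrate out the $h_x$ and sum over the integer shift of each layer. The Laplace transform becomes a ratio of expectations for two independent free layers. The integrands are bounded continuous functions of the differences of cell means and of $\bar h$ modulo one in each layer. By Lemma 1, the differences become Gaussian as $b\to\infty$, while the fractional parts become uniform and independent.

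Now let $n\to\infty$. By continuity of $\kappa$, both bounds tend to the value in the Gaussian model with

$$Q=\int\Big[\sum_\alpha\frac{|\nabla\phi_\alpha|^2}{\kappa(\beta_\alpha)}+\omega^2(\phi_b-\phi_f)^2\Big]+\sum_x\Big[\frac{a_1}2\sum_\alpha\int_x(\phi_\alpha-h_x)^2+ah_x^2\Big].\tag{24}$$

Convergence of the convex functions ${\cal L}$ implies convergence of the responses, uniformly for $\|\xi\|_\infty\le2N$. The convergence is uniform in $a$ too, since raising $a$ reweights the law of $(h_x)$ by a bounded continuous function.

As $\omega\to\infty$, the two fields lock and the gradient term becomes $|\nabla\phi|^2/K_{\rm IL}$. Let $p_0$ be the block average of the probability kernel $a_1(a_1-\Delta/K_{\rm IL})^{-1}$. The limiting response is convolution with
$$a\,[a+a_1(1-p_0)]^{-1},$$
the free boundary being accounted for by reflection. This is a square-symmetric probability kernel. Its tail is $O(e^{-c|x|/\sqrt\lambda})$ and its compliance is $1/K_{\rm IL}+O(1/\lambda)$.

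Truncating it at range $\ell$ and normalizing proves H($\lambda$) for some finite $\omega$ and $b$. The Proposition gives
$$K\ge[1/K_{\rm IL}+C/(\sigma\lambda)]^{-1}$$
at $m=\omega/b$, and by (G1) at every smaller $m$. Since $\lambda$ is arbitrary, this and (6) prove part (*ii*). The Theorem follows. ∎

## VII. Summary and Discussion

At weak gauge coupling, the critical temperature of the AH$^2$ model tends to the solution of

$$\frac1{\kappa(J_b/T_*)}+\frac1{\kappa(J_f/T_*)}=\frac\pi2 .\tag{25}$$

Equation (1) results from replacing $\kappa(\beta)$ by $\beta$, and it strictly overestimates $T_c$ at every coupling.

For equal stiffnesses, (25) places the transition where each isolated species has stiffness $4/\pi$, twice its own critical value. For $J_f/J_b\to\infty$ it gives $T_*/T_b\to1$. With the gauge field frozen, both species remain superfluid up to $\min(T_b,T_f)>T_*$. The phase boundary is therefore discontinuous at zero gauge coupling.

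The Theorem concerns the Villain form (2), with superconductivity defined by a nonzero helicity modulus. It does not cover the cosine action. At a fixed $\gamma>0$ we have shown that the jump lies between $2/\pi$ and $K_{\rm IL}(T_c)$, an interval that shrinks to a point as $\gamma\to0$. We have not shown that it equals $2/\pi$ at fixed $\gamma$.

## Appendix A: Gaussian Limit on Free Rectangles

Call $F$ *saturated* if ${\rm Var}\,I_L(F)\to K\|F\|^2$. By (5), the defect $K\|F\|^2-{\rm Var}\,I_L(F)$ is asymptotically a nonnegative quadratic form. Saturated fields therefore form a closed linear space. Cutting shows that saturation passes to subrectangles. Constant fields are saturated on squares by definition, and hence on all rectangles.

Let $\psi$ be odd under reflection in an axis or diagonal of a square, with the mirror passing through lattice sites. Suppose that $\nabla\psi$ is saturated. Then $I_L(\nabla\psi)=I_+-I_+'$, where $I_+$ comes from one half and $I'_+$ is its mirror image.

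Given both layers on the mirror, the halves are independent and identically distributed. So ${\rm Cov}(I_+,I'_+)\ge0$, and ${\rm Var}\,I_L(\nabla\psi)\le2\,{\rm Var}\,I_+$. The restriction of $\nabla\psi$ to one half is therefore saturated.

Apply this in suitable enclosing squares. Starting from $x_1-t$ and $x_2-t$, we obtain the gradients of $(x_i-t)_+$, and so of all smooth functions of one coordinate. Diagonal reflection then gives the gradients of
$$[u_t(x_1)-u_t(x_2+t)]\,1_{x_1>x_2+t}$$
for any smooth $u_t$.

Given a smooth compactly supported $\psi$ on the plane, choose $u_t'(x_1)=-\partial_1\partial_2\psi(x_1,x_1-t)$ and integrate over $t$. The result has the same mixed derivative as $\psi$, so it differs from $\psi$ by functions of one coordinate. Thus every gradient is saturated.

The field $F-\Pi F$ is a limit of curls of compactly supported functions, and $I_L$ vanishes on their lattice versions. So we may replace $F$ by $\Pi F$. Then (5) and ${\cal L}\ge{\rm Var}/2$ prove the first assertion of Lemma 1.

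For the second, let $f=2\pi n\bar h+I_L(F)$. Place $f$ and $-f$ on two unit squares a distance $D$ apart, deep inside a larger rectangle. Their sum has the form $I_L(F')$. Testing against a logarithmic cutoff around the first square gives $\|\Pi F'\|^2\ge c\ln D$. Cutting out the two squares gives
$$\limsup_L\Phi(f)^2\le\lim_L\Phi(I_L(F'))\le D^{-cK}.$$
Now let $D\to\infty$. ∎

## Appendix B: Energy Estimates

To prove Lemma 2(a), pass from the given variable to the mean of its children, then to the mean of its grandchildren, and so on down to the chosen layer. A step starting from $n$ variables changes the mean by at most $(2\lambda{\cal E}(D)/n)^{1/2}$, by Cauchy–Schwarz. Apart from one repetition, $n$ grows geometrically, so these changes sum to the stated bound.

Next, consider the means of one layer on a dyadic square and its parent, or on two adjacent equal squares. By Poincaré's inequality they differ by at most $C\sqrt{\cal E}$, with the energy taken on their union. Together with (a) and $\ln(b_j/b_{j-1})\le\lambda$, this proves (b).

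For (c), the squares of the vertices in the connected set meet $b_j$ consecutive columns, or rows, inside $x^+$. For each such column choose one of these vertices. Connect its value, which is zero, to $h_x$ through the means on the dyadic squares containing it, followed by a bounded number of steps at the block scale.

A step in a square $D$ costs at most $C\sqrt{\lambda{\cal E}(D)}$, and a square of side $t$ is used by at most $t$ columns. Averaging over the columns and applying Cauchy–Schwarz at each scale gives
$$|h_x|\le C\sum_{t\le b_j\ \rm dyadic}\big(\lambda\,{\cal E}(x^+)\,t/b_j\big)^{1/2}\le C\sqrt{\lambda{\cal E}(x^+)}.\qquad∎$$
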